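\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathrm L}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{^{-1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{ques}[lemm]{Question}
\newtheorem*{qui}{Question}
\newtheorem*{conji}{Conjecture}
\newtheorem*{claim}{Claim}

\title[Kakutani equivalence and $\LL^1$ full groups]{Kakutani equivalence and the large scale geometry of $\LL^1$ full groups}
\author{Claude}
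\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\LL^1$ full group of an ergodic transformation is a Polish group which determines the transformation up to flip conjugacy and which has a canonical quasi-isometry type. We prove that this quasi-isometry type depends only on the even Kakutani equivalence class of the transformation, and that the same is true for derived $\LL^1$ full groups. In particular, odometers, irrational rotations and all finite rank transformations have quasi-isometric $\LL^1$ full groups, so there is a generic quasi-isometry type. This answers a question of Le Ma\^itre on the $2$-odometer and the $3$-odometer. We also disprove his conjecture that the $\LL^1$ metric is always maximal, by building an ergodic graphing of bounded degree whose $\LL^1$ full group has no maximal metric.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Dye \cite{Dye}, all ergodic measure-preserving transformations of a standard probability space $(X,\mu)$ have isomorphic full groups. Le Ma\^itre showed in \cite{LM1} that an integrability condition changes the picture completely. Each element $U$ of the full group $[T]$ of an ergodic transformation $T$ has a \textbf{cocycle} $c_U:X\to\Z$, given by $U(x)=T^{c_U(x)}(x)$. The \textbf{$\LL^1$ full group} $[T]_1$ consists of the elements whose cocycle is integrable. It is a Polish group for the right-invariant \textbf{$\LL^1$ metric}
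\[
d(U,V)=\int_X\abs{c_U-c_V}\,d\mu ,
\]
and the closure $[T]_1'$ of its commutator subgroup is the \textbf{derived $\LL^1$ full group}. Using Belinskaya's theorem \cite{Bel}, he proved that $[T]_1$ and $[S]_1$ are isomorphic exactly when $T$ is conjugate to $S$ or to $S\inv$.

These groups are also geometric objects. Following Rosendal \cite{Ros}, call a continuous right-invariant metric $d$ on a Polish group \textbf{maximal} if every other such metric is bounded above by $Cd+C$ for some constant $C$. A group with a maximal metric has a canonical quasi-isometry type. In \cite{LM2}, Le Ma\^itre proved that the $\LL^1$ metric is maximal on both $[T]_1$ and $[T]_1'$. He then posed the problem of classifying these groups up to quasi-isometry, with the following test case.

\begin{qui}[Le Ma\^itre]
Do the $2$-odometer and the $3$-odometer have quasi-isometric derived $\LL^1$ full groups?
\end{qui}

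These two groups are not isomorphic \cite{DLM}. Since then, maximality has been extended to flows by Le Ma\^itre and Slutsky \cite{LMS}, and Derimay has shown that the larger commensurating full group is always quasi-isometric to $\Z$ \cite{Der}. Any two odometers \cite{NP}, and even any two rank one transformations \cite{CP}, are now known to admit orbit equivalences which are arbitrarily close to being integrable, although integrability itself is excluded by Belinskaya's theorem unless they are flip conjugate. To our knowledge, the quasi-isometry problem had not been decided for any pair of ergodic transformations which are not flip conjugate.

Our main result is that the geometry is much more flexible than the group structure. Recall that ergodic transformations $T$ of $(X,\mu)$ and $S$ of $(Y,\nu)$ are \textbf{evenly Kakutani equivalent} if there are $A\subseteq X$ and $B\subseteq Y$ with $\mu(A)=\nu(B)>0$ such that the induced transformations $T_A$ and $S_B$ are conjugate.

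\begin{thmi}\label{thmi: main}
Let $T$ and $S$ be evenly Kakutani equivalent ergodic transformations. Then $[T]_1$ is quasi-isometric to $[S]_1$, and $[T]_1'$ is quasi-isometric to $[S]_1'$. The quasi-isometry constants do not depend on $T$ and $S$.
\end{thmi}

By the equivalence theorem of Ornstein, Rudolph and Weiss, two loosely Bernoulli transformations with the same finite entropy are evenly Kakutani equivalent (see \cite{ORW}, and \cite[Section 2.4]{Cor} for a summary). Ergodic transformations of finite rank are loosely Bernoulli of entropy zero \cite{ORW}. They include odometers, irrational rotations and ergodic interval exchanges, as well as the comeager set of rank one transformations. We thus get a positive answer to the above question, in a much stronger form.

\begin{cori}\label{cori: LB}
Loosely Bernoulli transformations with the same finite entropy have quasi-isometric $\LL^1$ full groups and quasi-isometric derived $\LL^1$ full groups. In particular this holds for any two odometers, and a single quasi-isometry type of $\LL^1$ full groups occurs on a comeager subset of $\Aut(X,\mu)$.
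\end{cori}

By the reformulation given in \cite[Section 6.2]{LM2}, it follows that the countable groups $\mathfrak S_{2^\infty}$ and $\mathfrak S_{3^\infty}$ of dyadic and triadic permutations are quasi-isometric for Spearman's footrule metric.

Let us describe the proof of Theorem \ref{thmi: main}. We view an element of $[T]_1'$ as a new linear order on the orbits. If the points of a set $E$ are at least $N$ apart, they can be moved almost independently of each other. As a result, $[T]_1'$ looks like the product $[T_{X\setminus E}]_1'\times\LL^1(E,\Z)$ on balls of radius comparable to $N$ (Section \ref{sec: sparse}). An even Kakutani equivalence can be improved so that the discarded sets are as sparse as we like, and the successive improvements can be joined by a path (Section \ref{sec: paths}). We obtain a quasi-isometry by moving slowly along this path as the distance to the identity grows (Section \ref{sec: proof}). This last idea goes back to Ribe's construction of uniformly homeomorphic Banach spaces \cite{Ribe}. Here the comparisons are not linear, and they do not vary uniformly continuously along the path. The position on the path therefore has to be measured by a quantity adapted to each group element.\\

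We then turn to general graphings, for which $\LL^1$ full groups and $\LL^1$ metrics are defined in the same way (see Section \ref{sec: counterexample}). The following was proposed in \cite{LM2}.

\begin{conji}[Le Ma\^itre]
For every graphing $\Phi$, the $\LL^1$ metric is a maximal metric on $[\Phi]_1$.
\end{conji}

We show that this fails, even for ergodic actions of finitely generated groups.

\begin{thmi}\label{thmi: not maximal}
There is an ergodic graphing $\Phi$, consisting of two measure-preserving transformations, such that $[\Phi]_1$ has a continuous homomorphism onto the discrete group $\bigoplus_\N\Z$. Consequently $[\Phi]_1$ has no maximal metric.
\end{thmi}

The proof builds a forest with a prescribed group of integrable circulations. Unwanted circulations are removed by means of potentials, a method due to Kun \cite{Kun}. We implement it with a Baire category argument, in the spirit of the work of Adams and Rosenblatt on joint coboundaries \cite{AR}.

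Theorem \ref{thmi: main} gives a sufficient condition for quasi-isometry, and we do not prove a converse. The last section lists what remains of the classification problem and of the conjecture.

\tableofcontents

\section{Preliminaries}

\subsection{Conventions}

Probability spaces are standard and nonatomic, sets and maps are Borel, and null sets are neglected. Until the end of Section \ref{sec: proof}, $T$ is an ergodic transformation of $(X,\mu)$.

If $y=T^n(x)$, we write $y=x+n$ and $y-x=n$, and we write $x<y$ when $n>0$. Intervals such as $[x,y)$ are taken inside an orbit, and a sum $\sum_y$ runs over the orbit of the point under consideration. We often use the \textbf{mass transport principle}
\[
\int_X\sum_yF(x,y)\,d\mu(x)=\int_X\sum_xF(x,y)\,d\mu(y),
\]
valid when $F$ is nonnegative or integrable. The induced transformation $T_A$ is regarded as an ergodic transformation of $A$.

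\subsection{\texorpdfstring{$\LL^1$}{L1} full groups of ergodic transformations}

We put $\norm U=d(U,\id)=\norm{c_U}_1$. We need two results of Le Ma\^itre.

\begin{prop}\label{prop: known}
The following hold.
\begin{enumerate}[(a)]
\item The \textbf{index map} $I(U)=\int_Xc_U\,d\mu$ is a homomorphism from $[T]_1$ onto $\Z$ with kernel $[T]_1'$ \cite[Corollary 4.20]{LM1}.
\item If $k\geq1$ is an integer and $U\in[T]_1'$ satisfies $\norm U<k$, then $U$ is a product of $k+1$ elements of $[T]_1'$ of norm at most $1$ \cite[Section 6.2]{LM2}.
\end{enumerate}
\end{prop}

The cocycle of $T^{-I(U)}U$ is $c_U-I(U)$. So by (a), the map $U\mapsto(T^{-I(U)}U,I(U))$ is a $3$-bilipschitz bijection from $[T]_1$ onto $[T]_1'\times\Z$ with the sum metric. It therefore suffices to prove Theorem \ref{thmi: main} for the derived groups. By (b), any $U,V\in[T]_1'$ are joined in $[T]_1'$ by a chain of at most $d(U,V)+2$ steps of length at most $1$.

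\subsection{Inversions}

For $U\in[T]_1$ and $x,y$ in the same orbit, let
\[
\iota_U(x,y)=\one_{Uy<Ux}-\one_{y<x}.
\]
This function is antisymmetric, and it is nonzero exactly when $U$ reverses the order of $x$ and $y$. We also define the \textbf{window}
\[
W_U(x)=\{y:\ \abs{y-x}<2\abs{c_U(x)}\},
\]
which is an interval with at most $4\abs{c_U(x)}$ points. The next two lemmas are measurable versions of the comparison between Spearman's footrule and Kendall's distance due to Diaconis and Graham \cite{DG}.

\begin{lemm}\label{lem: window}
If $\iota_U(x,y)\neq0$, then $y\in W_U(x)$ or $x\in W_U(y)$. Moreover, for all $U,V\in[T]_1$,
\[
\int_X\sum_y\abs{\iota_U(x,y)-\iota_V(x,y)}\,d\mu(x)\leq 8\,d(U,V).
\]
\end{lemm}
\begin{proof}
If $x<y$ and $Uy<Ux$, then $0<y-x<c_U(x)-c_U(y)$, which gives the first statement. By mass transport, the inequality follows when $V=\id$. The general case follows from the identity $\iota_U(x,y)-\iota_V(x,y)=\iota_{UV\inv}(Vx,Vy)$.
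\end{proof}

An \textbf{integrable order} is a Borel choice of a strict linear order $\prec$ on each orbit such that $\int_X\sum_y\abs{\one_{y\prec x}-\one_{y<x}}\,d\mu(x)<+\infty$. By Lemma \ref{lem: window}, each $U\in[T]_1$ defines an integrable order by declaring $x\prec y$ when $Ux<Uy$.

\begin{lemm}\label{lem: orders}
Every integrable order is defined by a unique element of $[T]_1'$. For every $U\in[T]_1'$ we have $c_U(x)=\sum_y\iota_U(x,y)$.
\end{lemm}
\begin{proof}
Given an integrable order $\prec$, put $c(x)=\sum_y(\one_{y\prec x}-\one_{y<x})$ and $Ux=x+c(x)$. For $x\prec x'$ we get
\[
Ux'-Ux=\sum_y(\one_{y\prec x'}-\one_{y\prec x})=\abs{\{y:\ x\preceq y\prec x'\}}.
\]
So on each orbit, $U$ is increasing from $\prec$ to $<$, and its range is an interval. The order $\prec$ has no extremal element, since each point belongs to finitely many reversed pairs. Hence $U$ is a bijection of each orbit. The function $c$ is integrable, and its integral vanishes by antisymmetry and mass transport. Thus $U\in[T]_1'$.

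If $U'\in[T]_1'$ defines the same order, then $U'U\inv$ is a translation on each orbit. By ergodicity it is a power of $T$, and it is trivial because its index is zero. This proves uniqueness, and hence also the formula.
\end{proof}

\section{Deleting a sparse set}\label{sec: sparse}

A set $Q\subseteq X$ is \textbf{$N$-separated} if every interval of $N$ consecutive points contains at most one point of $Q$. It is \textbf{$N$-sparse} if every such interval contains at most four points of $Q$. In that case an interval with at most $\ell$ points contains at most $4(\ell/N+1)$ points of $Q$.

In this section we fix an integer $N\geq640$. All errors will be expressed in terms of
\[
e(U)=1+\frac{\norm U}N .
\]

\subsection{Reduced cocycles}

\begin{defi}
Let $E\subseteq X$ and $U\in[T]_1'$. The \textbf{reduced cocycle} $c_U^E\in\LL^1(X,\Z)$ is defined by
\[
c_U^E(x)=\sum_{y\notin E}\iota_U(x,y).
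\]
\end{defi}

It is defined on all of $X$, including $E$, and $c_U^\emptyset=c_U$ by Lemma \ref{lem: orders}. We first estimate its dependence on $E$.

\begin{lemm}\label{lem: change}
Let $E,E',P,Q$ be $N$-sparse sets with $E\bigtriangleup E'\subseteq Q$, and let $U\in[T]_1'$. Then
\begin{enumerate}[(a)]
\item $\int_P\abs{c_U-c_U^E}\,d\mu\leq32\,e(U)$;
\item $\int_P\abs{c_U^E-c_U^{E'}}\,d\mu\leq32\,e(U)$;
\item $\norm{c_U^E-c_U^{E'}}_1\leq4\int_Q\abs{c_U^E}\,d\mu+144\,e(U)$.
\end{enumerate}
\end{lemm}
\begin{proof}
We have $\abs{c^E_U(x)-c^{E'}_U(x)}\leq\sum_{y\in Q}\abs{\iota_U(x,y)}$. By sparseness,
\[
\int_X\abs{Q\cap W_U(x)}\,d\mu(x)\leq\int_X4\Big(\frac{4\abs{c_U}}N+1\Big)d\mu\leq16\,e(U),
\]
and the same holds for $P$. By Lemma \ref{lem: window}, each reversed pair $(x,y)\in P\times Q$ satisfies $y\in Q\cap W_U(x)$ or $x\in P\cap W_U(y)$. Mass transport now gives (b). Statement (a) is the case $E'=\emptyset$, $Q=E$ of (b).

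The same count for pairs in $X\times Q$ gives
\[
\norm{c_U^E-c_U^{E'}}_1\leq16\,e(U)+4\int_Q\abs{c_U}\,d\mu .
\]
We get (c) by applying (a) with $P=Q$.
\end{proof}

\subsection{Reduced cocycles control the metric}

The reduced cocycle forgets the relative order of points of $E$ which land next to each other. The next lemma shows that creating large clusters of such points is expensive.

\begin{lemm}\label{lem: clusters}
Let $E$ be $N$-sparse, let $U\in[T]_1'$, and put
\[
r(z)=\sup_{n\geq0}\Big(\abs{U(E)\cap[z,z+n)}-\frac n2\Big).
\]
Then $\int_Xr\,d\mu\leq64\,e(U)$.
\end{lemm}
\begin{proof}
Let $h\geq8$ and $D=hN/16$. The points $x\in E$ such that $Ux\in[z,z+n)$ and $\abs{c_U(x)}\leq D$ lie in an interval with at most $n+2D$ points. Their number is thus at most
\[
\frac{4n}N+\frac h2+4\leq\frac n4+h.
\]
So if $r(z)>h$, there is $n\geq1$ such that more than $n/4$ points of $[z,z+n)$ belong to $U(\{\abs{c_U}>D\})$. By the maximal ergodic theorem,
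\[
\mu(\{r>h\})\leq4\,\mu(\{\abs{c_U}>hN/16\}).
\]
Integrating over $h$, we get $\int_Xr\,d\mu\leq8+64\norm U/N$.
\end{proof}

\begin{prop}\label{prop: metric}
Let $E$ be $N$-sparse. For all $U,V\in[T]_1'$,
\begin{align}
\norm{c_U^E-c_V^E}_1&\leq8\,d(U,V),\label{eq: upper}\\
d(U,V)&\leq4\norm{c_U^E-c_V^E}_1+320\,(e(U)+e(V)),\label{eq: lower}\\
\tfrac18\norm{c_U^E}_1\leq\norm U&\leq8\norm{c_U^E}_1+1280.\label{eq: norm}
\end{align}
\end{prop}
\begin{proof}
Inequality \eqref{eq: upper} follows from Lemma \ref{lem: window}. For \eqref{eq: lower}, Lemma \ref{lem: orders} lets us write
\[
c_U(y)-c_V(y)=c_U^E(y)-c_V^E(y)+\Sigma_1(y)+\Sigma_2(y),
\]
where
\[
\Sigma_1(y)=\sum_{x\in E}(\one_{Ux<Uy}-\one_{Ux<Vy}),\qquad
\Sigma_2(y)=\sum_{x\in E}(\one_{Ux<Vy}-\one_{Vx<Vy}).
\]
Up to sign, $\Sigma_1(y)$ is the number of points of $U(E)$ in the half-open interval between $Uy$ and $Vy$. With $r$ as in Lemma \ref{lem: clusters}, we thus have
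\[
\abs{\Sigma_1(y)}\leq\tfrac12\abs{Uy-Vy}+r(Uy)+r(Vy),
\]
so that $\norm{\Sigma_1}_1\leq\frac12d(U,V)+128\,e(U)$.

A point $x\in E$ contributes to $\Sigma_2(y)$ for exactly $\abs{Ux-Vx}$ values of $y$. By mass transport and Lemma \ref{lem: change}(a),
\[
\norm{\Sigma_2}_1\leq\int_E\abs{c_U-c_V}\,d\mu\leq\norm{c_U^E-c_V^E}_1+32\,(e(U)+e(V)).
\]
Adding these estimates and absorbing the term $\frac12d(U,V)$ gives \eqref{eq: lower}. Finally, \eqref{eq: norm} follows from the case $V=\id$ of \eqref{eq: upper} and \eqref{eq: lower}, because $320/N\leq1/2$.
\end{proof}

\subsection{Which functions are reduced cocycles}

The values of a reduced cocycle on $E$ are subject to no constraint.

\begin{prop}\label{prop: range}
Let $E$ be $N$-sparse and $A=X\setminus E$. A function $f\in\LL^1(X,\Z)$ is equal to $c_U^E$ for some $U\in[T]_1'$ if and only if its restriction to $A$ is the $T_A$-cocycle of an element of $[T_A]_1'$.
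\end{prop}
\begin{proof}
The order defined by $U\in[T]_1'$ restricts to an integrable order for $T_A$. So the direct implication follows from Lemma \ref{lem: orders} applied to $T_A$.

Conversely, suppose that the restriction of $f$ to $A$ is the cocycle of $V\in[T_A]_1'$. For $u,v\in A$, write $v-_Au=k$ when $v=T_A^k(u)$. For $x\in X$, let $x^+$ be the least point of $A$ such that $x^+\geq x$, and put
\[
p(x)=T_A^{f(x)}(x^+).
\]
Thus $p=V$ on $A$. Declare $x\prec y$ when $p(x)<p(y)$. Inside each fiber of $p$, put the points of $E$ first, in their original order, and the unique point of $A$ last.

If $x<y$ and $y\prec x$, then $0\leq y^+-_Ax^+\leq f(x)-f(y)$. So every reversed pair satisfies $\abs{y^+-_Ax^+}\leq2\max(\abs{f(x)},\abs{f(y)})$. The map $x\mapsto x^+$ is at most $5$-to-one, so for each $x$ there are at most $5(4\abs{f(x)}+1)$ points $y$ with $\abs{y^+-_Ax^+}\leq2\abs{f(x)}$. By mass transport $\prec$ is integrable, hence it is defined by some $U\in[T]_1'$.

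Let $x\in X$ and $u=V\inv p(x)$. For $y\in A$, we have $y\prec x$ if and only if $Vy<Vu$, and $y<x$ if and only if $y<x^+$. Using Lemma \ref{lem: orders} for $T_A$, we get
\begin{align*}
c_U^E(x)&=\sum_{y\in A}(\one_{Vy<Vu}-\one_{y<u})+\sum_{y\in A}(\one_{y<u}-\one_{y<x^+})\\
&=(Vu-_Au)+(u-_Ax^+)=f(x).\qedhere
\end{align*}
\end{proof}

\section{Paths of Kakutani equivalences}\label{sec: paths}

In this section and the next, $S$ is an ergodic transformation of $(Y,\nu)$ which is evenly Kakutani equivalent to $T$. It is classical that even Kakutani equivalence can be described by orbit equivalences which preserve the order on large sets (see \cite{dJR}). We need a uniform version of this description, together with a way of interpolating between such orbit equivalences.

\begin{defi}
A \textbf{matching} from $T$ to $S$ is a pair $(\pi,E)$ such that
\begin{itemize}
\item $\pi:X\to Y$ is a measure-preserving bijection which maps $T$-orbits onto $S$-orbits;
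\item $E\subseteq X$ satisfies $\mu(E)<1$, and $\pi(x)<\pi(y)$ whenever $x<y$ and $x,y\notin E$.
\end{itemize}
\end{defi}

In this situation $\pi$ conjugates $T_{X\setminus E}$ to $S_{Y\setminus\pi(E)}$. Moreover $(\pi\inv,\pi(E))$ is a matching from $S$ to $T$, which we call the \textbf{inverse} matching.

\begin{lemm}\label{lem: exists}
There is a matching from $T$ to $S$.
\end{lemm}
\begin{proof}
Let $\pi:A\to B$ conjugate $T_A$ to $S_B$, where $\mu(A)=\nu(B)>0$. Partition $X\setminus A$ into finitely many sets $P_i$, and $Y\setminus B$ into sets $Q_i$, so that $\mu(P_i)=\nu(Q_i)\leq\mu(A)$. Choose $A_i\subseteq A$ with $\mu(A_i)=\mu(P_i)$. By ergodicity there are $U_i\in[T]$ and $V_i\in[S]$ such that $U_i(P_i)=A_i$ and $V_i(\pi(A_i))=Q_i$. Extend $\pi$ by $V_i\pi U_i$ on $P_i$, and take $E=X\setminus A$.
\end{proof}

\begin{defi}
A \textbf{clock} from a matching $(\pi,E)$ to a matching $(\pi',E')$ is a uniformly distributed function $\tau:X\to[0,1)$ such that
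\begin{itemize}
\item $\tau\circ\pi\inv=\tau\circ\pi'^{-1}$;
\item for every $t\in[0,1]$, the pair which agrees with $(\pi',E')$ on $\{\tau<t\}$ and with $(\pi,E)$ on $\{\tau\geq t\}$ is a matching.
\end{itemize}
\end{defi}

Note that $\tau\circ\pi\inv$ is then a clock between the inverse matchings.

\begin{lemm}\label{lem: improve}
Let $(\pi,E)$ be a matching and $N\geq2$. There is a clock from $(\pi,E)$ to a matching $(\pi',E')$ such that $E'$ is $N$-separated and $\pi'(E')\subseteq\pi(E)$.
\end{lemm}
\begin{proof}
Let $A=X\setminus E$. For $x\in X$, let $x^*$ be the greatest point of $A$ in the orbit of $x$ such that $\pi(x^*)\leq\pi(x)$. Choose an integer $D\geq1$ such that $P=\{x:\abs{x^*-x}>D\}$ has measure less than $\frac1{2N}$. By the ergodic theorem there is an integer $L\geq4DN$ such that the set
\[
\Big\{u\in A:\ \abs{P\cap[u,u+n)}\leq\frac n{2N}\text{ for all }n\geq L\Big\}
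\]
has positive measure. By aperiodicity, it contains an $L$-separated set $K$ of positive measure.

The set $K$ cuts the orbits into \textbf{blocks} $J=[u,u')$, where $u<u'$ are consecutive points of $K$. Since $K\subseteq A$, the intervals $\tilde J=[\pi(u),\pi(u'))$ partition the $S$-orbits, and they come in the same order as the blocks. We have $\pi(x)\in\tilde J$ if and only if $x^*\in J$.

Say that $x\in J$ \emph{escapes} if $\pi(x)\notin\tilde J$. Such a point belongs to $E$. It also belongs to $P$, or is among the first $D$ or the last $D$ points of $J$. So the number $k$ of escaping points of $J$ satisfies
\[
k\leq\frac{\abs J}{2N}+2D\leq\frac{\abs J}N.
\]
Define $E'$ by $E'\cap J=\{u+iN:0\leq i<k\}$. It is $N$-separated since $kN\leq\abs J$. Let $\pi'$ map $E'\cap J$ increasingly onto $\pi(J)\setminus\tilde J$, and $J\setminus E'$ increasingly onto $\pi(J)\cap\tilde J$. Then $\pi'(J)=\pi(J)$ for every block, and $\pi'(E')\subseteq\pi(E)$.

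Suppose that we use $(\pi',E')$ on some Borel family of blocks and $(\pi,E)$ on the others. The resulting map is the composition of $\pi$ with an element of $[T]$. In each block $J$, the points outside the resulting exceptional set form a nonempty set which is mapped increasingly into $\tilde J$. So we obtain a matching. In particular $(\pi',E')$ is a matching, and any uniformly distributed function which is constant on blocks is a clock. Such a function exists because $\mu$ has no atoms.
\end{proof}

From now on we put $N_n=640\cdot2^{n^2}$ for $n\geq0$.

\begin{prop}\label{prop: path}
There are matchings $(\pi_n,E_n)$, $n\geq0$, and clocks $\tau_n$ from $(\pi_n,E_n)$ to $(\pi_{n+1},E_{n+1})$, such that both $E_n$ and $F_n=\pi_n(E_n)$ are $N_n$-separated.
\end{prop}
\begin{proof}
By Lemma \ref{lem: improve}, applied to a matching or to its inverse, we can make either of the two exceptional sets as separated as we wish, while the other one only shrinks. Starting from Lemma \ref{lem: exists} and doing this twice, we get a matching such that $E_0$ and $F_0$ are $N_1$-separated.

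Suppose that $E_n$ and $F_n$ are $N_n$-separated and that one of them is $N_{n+1}$-separated. Apply the lemma so as to make the other one $N_{n+2}$-separated. The new matching satisfies the same assumption at rank $n+1$.
\end{proof}

We finally record that separated sets remain sparse when pulled back.

\begin{lemm}\label{lem: heavy}
The following two sets are $N_n$-sparse:
\[
H_n^-=E_n\cup E_{n+1}\cup\pi_n\inv(F_n\cup F_{n+1}),\qquad
H_n^+=E_n\cup E_{n+1}\cup\pi_{n+1}\inv(F_n\cup F_{n+1}).
\]
\end{lemm}
\begin{proof}
We have $H_n^-=E_n\cup E_{n+1}\cup\pi_n\inv(F_{n+1}\setminus F_n)$. If $y<y'$ belong to $F_{n+1}\setminus F_n$, then $[y,y')$ contains at least $N_n-1$ points outside $F_n$. Their preimages lie in $[\pi_n\inv(y),\pi_n\inv(y'))$. So $\pi_n\inv(F_{n+1}\setminus F_n)$ is $(N_n-1)$-separated, and it has at most two points in any interval of $N_n$ points. The argument for $H_n^+$ is the same.
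\end{proof}

\section{Building the quasi-isometry: proof of Theorem \ref{thmi: main}}\label{sec: proof}

Fix matchings and clocks as in Proposition \ref{prop: path}. For $s=n+t$ with $t\in[0,1]$, let $(\pi_s,E_s)$ be the matching which agrees with $(\pi_{n+1},E_{n+1})$ on $\{\tau_n<t\}$ and with $(\pi_n,E_n)$ elsewhere. Put $F_s=\pi_s(E_s)$. Since $E_s\subseteq E_n\cup E_{n+1}$ and $F_s\subseteq F_n\cup F_{n+1}$, both sets are $N_n$-sparse. The inverse matchings form a path of the same kind, so everything below holds with the roles of $T$ and $S$ exchanged.

The letters $c$ and $C$ stand for positive absolute constants, which may change from line to line. We write
\[
R(U)=1+\norm U,\qquad e_n(U)=1+\frac{\norm U}{N_n}.
\]
By \eqref{eq: norm}, for all $U\in[T]_1'$ and $s\geq0$ we have
\begin{equation}\label{eq: radius}
c\,R(U)\leq1+\norm{c_U^{E_s}}_1\leq C\,R(U).
\end{equation}

\subsection{Partners}

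\begin{defi}
Two elements $U\in[T]_1'$ and $V\in[S]_1'$ are \textbf{$s$-partners} if
\[
c_V^{F_s}\circ\pi_s=c_U^{E_s}.
\]
\end{defi}

The map $\pi_s$ preserves the measure and conjugates $T_{X\setminus E_s}$ to $S_{Y\setminus F_s}$. So by Proposition \ref{prop: range}, every element of either group has an $s$-partner. By \eqref{eq: radius}, partners satisfy $e_n(V)\leq C\,e_n(U)$ for all $n$. Thus, if $s\in[n,n+1]$ and $V_i$ is an $s$-partner of $U_i$ for $i=1,2$, Proposition \ref{prop: metric} yields
\begin{equation}\label{eq: same time}
d(V_1,V_2)\leq C\big(d(U_1,U_2)+e_n(U_1)+e_n(U_2)\big).
\end{equation}

We now let $s$ vary. For $n\leq s\leq s'\leq n+1$, define the \textbf{switched mass} of $U$ by
\[
M_U(s,s')=\int_Z\abs{c_U^{E_s}}\,d\mu,\qquad\text{where }Z=\{s-n\leq\tau_n<s'-n\}.
\]
The set $Q=Z\cap(E_n\cup E_{n+1})$ is $N_n$-sparse and contains $E_s\bigtriangleup E_{s'}$. So Lemma \ref{lem: change}(c) gives
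\begin{equation}\label{eq: drift}
\norm{c_U^{E_s}-c_U^{E_{s'}}}_1\leq4\int_Q\abs{c_U^{E_s}}\,d\mu+144\,e_n(U)\leq4M_U(s,s')+144\,e_n(U).
\end{equation}

\begin{lemm}\label{lem: partners move}
Let $n\leq s\leq s'\leq n+1$. If $V$ is an $s$-partner of $U$ and $V'$ is an $s'$-partner of $U$, then
\[
d(V,V')\leq C\big(M_U(s,s')+e_n(U)\big).
\]
\end{lemm}
\begin{proof}
Write $M=M_U(s,s')$. The two matchings agree outside $Z$, and $\pi_s(Z)=\pi_{s'}(Z)$. Hence
\[
\norm{c_V^{F_s}-c_{V'}^{F_{s'}}}_1=\norm{c_U^{E_s}\circ\pi_s\inv-c_U^{E_{s'}}\circ\pi_{s'}\inv}_1\leq2M+\norm{c_U^{E_s}-c_U^{E_{s'}}}_1.
\]
Moreover $F_s\bigtriangleup F_{s'}\subseteq\pi_s(Z)\cap(F_n\cup F_{n+1})$, and the integral of $\abs{c_V^{F_s}}$ over $\pi_s(Z)$ is $M$. By Lemma \ref{lem: change}(c) applied to $S$,
\[
\norm{c_V^{F_s}-c_V^{F_{s'}}}_1\leq4M+144\,e_n(V).
\]
Together with \eqref{eq: drift}, these estimates give $\norm{c_V^{F_{s'}}-c_{V'}^{F_{s'}}}_1\leq C(M+e_n(U))$. We conclude by \eqref{eq: lower}.
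\end{proof}

\subsection{The phase of an element}

We will send $U$ to an $s$-partner, where $s$ is roughly proportional to $\log R(U)$. We cannot take $s$ to be a function of $\norm U$ alone, because the switched mass can be large on a very short interval. Instead we measure progress along the path by the proportion of the mass of $U$ which has already been switched.

Let $U\in[T]_1'$ and $s=n+t$ with $t\in[0,1]$. Write $f_s=c_U^{E_s}$ and $w^\pm=1+4\cdot\one_{H_n^\pm}$, and put
\[
\alpha(s)=t+\int_{\{\tau_n<t\}}w^+\abs{f_s}\,d\mu,\qquad
\beta(s)=1-t+\int_{\{\tau_n\geq t\}}w^-\abs{f_s}\,d\mu .
\]
The extra weight on $H_n^\pm$ will compensate for the term $4\int_Q\abs{f_s}\,d\mu$ in \eqref{eq: drift}. By \eqref{eq: radius},
\begin{equation}\label{eq: total}
c\,R(U)\leq\alpha(s)+\beta(s)\leq C\,R(U).
\end{equation}
The \textbf{phase} of $U$ at time $s$ is
\[
\theta_U(s)=n+\frac{\alpha(s)}{\alpha(s)+\beta(s)}.
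\]
This equals $n$ for $t=0$ and $n+1$ for $t=1$. So $\theta_U$ is well defined on $[0,+\infty)$, and $\abs{\theta_U(s)-s}\leq1$.

With $Z$ as above we have $\norm{f_s-f_{s'}}_1\leq\int_Z\sum_x\abs{\iota_U(x,y)}\,d\mu(y)$ and $\mu(Z)=s'-s$. Thus $s\mapsto f_s$ is continuous in $\LL^1$, and $\theta_U$ is continuous as well. For a parameter $\lambda\in(0,1]$, we consider the continuous function
\[
\Delta_U(s)=\theta_U(s)-\lambda\log\big(1+\norm{f_s}_1\big).
\]

\begin{lemm}\label{lem: monotone}
There is an absolute constant $\lambda\in(0,1]$ such that for all $U\in[T]_1'$ and all $n\leq s\leq s'\leq n+1$,
\[
R(U)\big(\Delta_U(s')-\Delta_U(s)\big)\geq c\,M_U(s,s')-C\,e_n(U).
\]
\end{lemm}
\begin{proof}
Write $M=M_U(s,s')$, $e=e_n(U)$ and $R=R(U)$, and let $Z$ and $Q$ be as above. Since $Q\subseteq H_n^+$, we have
\begin{align*}
\alpha(s')-\alpha(s)&\geq\int_Zw^+\abs{f_s}\,d\mu-\int_Xw^+\abs{f_s-f_{s'}}\,d\mu\\
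&\geq M+4\int_Q\abs{f_s}\,d\mu-\norm{f_s-f_{s'}}_1-4\int_{H_n^+}\abs{f_s-f_{s'}}\,d\mu .
\end{align*}
The last integral is at most $32e$ by Lemmas \ref{lem: heavy} and \ref{lem: change}(b). Using the first inequality of \eqref{eq: drift}, we get $\alpha(s')-\alpha(s)\geq M-272e$. The same computation with $H_n^-$ gives $\beta(s)-\beta(s')\geq M-272e$.

Denote by $\alpha,\beta$ the values at $s$ and by $\alpha',\beta'$ the values at $s'$. The identity
\begin{equation}\label{eq: fractions}
\frac{\alpha'}{\alpha'+\beta'}-\frac\alpha{\alpha+\beta}=\frac{(\alpha'-\alpha)\beta+\alpha(\beta-\beta')}{(\alpha+\beta)(\alpha'+\beta')}
\end{equation}
shows that $\theta_U(s')-\theta_U(s)\geq(M-272e)/(\alpha'+\beta')$. So by \eqref{eq: total},
\[
R\,\big(\theta_U(s')-\theta_U(s)\big)\geq c_1M-C_1e
\]
for some absolute constants $c_1,C_1>0$. On the other hand, \eqref{eq: radius} and \eqref{eq: drift} give an absolute constant $C_2$ such that
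\[
R\,\big\lvert\log(1+\norm{f_{s'}}_1)-\log(1+\norm{f_s}_1)\big\rvert\leq C_2(M+e).
\]
We may thus take $\lambda=\min(1,c_1/2C_2)$.
\end{proof}

We fix this value of $\lambda$. For $V\in[S]_1'$, we define $\Delta_V$ in the same way, using the inverse matchings and the clocks $\tau_n\circ\pi_n\inv$.

\begin{lemm}\label{lem: Delta}
Let $U,U'\in[T]_1'$ and $s\geq0$.
\begin{enumerate}[(a)]
\item If $V$ is an $s$-partner of $U$, then $\Delta_V(s)=\Delta_U(s)$.
\item If $d(U,U')\leq1$, then $R(U)\abs{\Delta_U(s)-\Delta_{U'}(s)}\leq C$.
\item The function $\Delta_U$ has a zero. If $\Delta_U(s)=0$, then $\abs{s-\lambda\log R(U)}\leq C$, and $e_n(U)\leq C$ for every integer $n\geq\lfloor s\rfloor$.
\end{enumerate}
\end{lemm}
\begin{proof}
(a) Write $s=n+t$. The set $H=E_n\cup E_{n+1}\cup\pi_s\inv(F_n\cup F_{n+1})$ agrees with $H_n^+$ on $\{\tau_n<t\}$ and with $H_n^-$ elsewhere. So the weight used at time $s$ is $1+4\cdot\one_H$. Now $\pi_s(H)=F_n\cup F_{n+1}\cup\pi_s(E_n\cup E_{n+1})$ is the corresponding set for the inverse path. Thus $\pi_s$ carries the weight, the clock and the reduced cocycle used for $U$ to those used for $V$.

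(b) By \eqref{eq: upper}, replacing $U$ by $U'$ changes $\alpha(s)$, $\beta(s)$ and $\norm{f_s}_1$ by at most $40$. Moreover $R(U)/R(U')\in[\frac12,2]$. The estimate follows from \eqref{eq: fractions}, \eqref{eq: total} and \eqref{eq: radius}.

(c) By \eqref{eq: radius} and the inequality $\abs{\theta_U(s)-s}\leq1$, we have
\[
\abs{\Delta_U(s)-s+\lambda\log R(U)}\leq C
\]
for all $s\geq0$. Since $\Delta_U$ is continuous and $\Delta_U(0)\leq0$, it has a zero, and every zero $s$ satisfies the first estimate. For $n\geq\lfloor s\rfloor$ we then get $\norm U\leq\exp((n+C)/\lambda)$. This is at most $CN_n$, because $N_n$ grows faster than any exponential.
\end{proof}

\subsection{End of the proof}

Say that $(U,V)\in[T]_1'\times[S]_1'$ is a \textbf{balanced pair} if there is $s\geq0$ such that $U$ and $V$ are $s$-partners and $\Delta_U(s)=0$. By Lemma \ref{lem: Delta}(a), this notion is symmetric in $T$ and $S$. By Lemma \ref{lem: Delta}(c) and the existence of partners, every element of either group belongs to a balanced pair.

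\begin{claim}
If $(U_1,V_1)$ and $(U_2,V_2)$ are balanced pairs and $d(U_1,U_2)\leq1$, then $d(V_1,V_2)\leq C$.
\end{claim}
\begin{proof}[Proof of the claim]
Let $s_1$ and $s_2$ be times witnessing that the pairs are balanced. We may assume that $s_1\leq s_2$. By Lemma \ref{lem: Delta}(c) we have $s_2-s_1\leq C$. Cut $[s_1,s_2]$ at the integers, so as to get
\[
s_1=r_0\leq r_1\leq\dots\leq r_k=s_2
\]
with $k\leq C$, where each $[r_j,r_{j+1}]$ lies in an interval $[n,n+1]$ with $n\geq\lfloor s_1\rfloor$. All the corresponding errors $e_n(U_1)$ are at most $C$, again by Lemma \ref{lem: Delta}(c).

Since $\Delta_{U_1}(s_1)=0=\Delta_{U_2}(s_2)$, Lemma \ref{lem: Delta}(b) gives
\[
R(U_1)\big(\Delta_{U_1}(s_2)-\Delta_{U_1}(s_1)\big)\leq C.
\]
Summing the inequality of Lemma \ref{lem: monotone} over the intervals $[r_j,r_{j+1}]$, we deduce that
\[
\sum_{j<k}M_{U_1}(r_j,r_{j+1})\leq C.
\]
Choose an $r_j$-partner $V^j$ of $U_1$ for each $j$, with $V^0=V_1$. Lemma \ref{lem: partners move} now gives $d(V_1,V^k)\leq C$. Finally, $V^k$ and $V_2$ are $s_2$-partners of $U_1$ and $U_2$ respectively. So $d(V^k,V_2)\leq C$ by \eqref{eq: same time} with $n=\lfloor s_2\rfloor$.
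\end{proof}

Let now $(U_1,V_1)$ and $(U_2,V_2)$ be arbitrary balanced pairs. Join $U_1$ to $U_2$ by a chain of at most $d(U_1,U_2)+2$ steps of length at most $1$, and complete each intermediate element into a balanced pair. The claim and the symmetry between $T$ and $S$ give
\[
d(V_1,V_2)\leq C\big(d(U_1,U_2)+2\big)\quad\text{and}\quad d(U_1,U_2)\leq C\big(d(V_1,V_2)+2\big).
\]

For each $U\in[T]_1'$, choose $\Theta(U)$ so that $(U,\Theta(U))$ is balanced. By the two inequalities, $\Theta$ is a quasi-isometric embedding. Every $V\in[S]_1'$ belongs to a balanced pair $(U,V)$, and then $d(V,\Theta(U))\leq C$. So $\Theta:[T]_1'\to[S]_1'$ is a quasi-isometry with absolute constants. As explained after Proposition \ref{prop: known}, the statement for $[T]_1$ and $[S]_1$ follows by taking the product with $\Z$. This proves Theorem \ref{thmi: main}.\qed

\section{An \texorpdfstring{$\LL^1$}{L1} full group without a maximal metric}\label{sec: counterexample}

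A \textbf{graphing} $\Phi$ on $(X,\mu)$ is a countable family of measure-preserving bijections between subsets of $X$. It defines a graph on $X$, with path metric $d_\Phi$, and it is \textbf{ergodic} if every Borel union of connected components is null or conull. Its $\LL^1$ full group $[\Phi]_1$ consists of the $U\in\Aut(X,\mu)$ such that
\[
\norm U=\int_Xd_\Phi(x,Ux)\,d\mu(x)<+\infty,
\]
and the $\LL^1$ metric is $(U,V)\mapsto\norm{UV\inv}$. In this section we prove Theorem \ref{thmi: not maximal}. The notation is independent of the previous sections.

\subsection{A pair of transformations with many potentials}

Let $\Omega=(\{\pm1\}^\N)^4$ with the uniform measure $m$, and denote its four coordinates by $p,q,\varepsilon,\eta$. Define
\[
(p'_n,q'_n)=\begin{cases}(p_n,q_n)&\text{if }\varepsilon_n=1,\\(q_n,p_n)&\text{if }\varepsilon_n=-1.\end{cases}
\]
Then $(p',q',\varepsilon,\eta)$ is a second system of independent uniform coordinates on $\Omega$. Consider
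\[
\mathcal A=\{(a,b)\in\Aut(\Omega,m)^2:\ p\circ a=p'\text{ and }q\circ b=q'\}.
\]
This set is closed for the weak topology, hence Polish. It is nonempty, since the change of coordinates can be used for both $a$ and $b$. Given $(a,b)\in\mathcal A$ and a bounded function $\varphi$ on $\Omega$, we put
\[
\partial\varphi=(\varphi\circ a-\varphi,\ \varphi\circ b-\varphi).
\]

A \textbf{Walsh function} is a finite product of distinct coordinates among the $p'_n$, $q'_n$, $\varepsilon_n$, $\eta_n$. A \textbf{test pair} is either a pair $(\chi,0)$, where $\chi$ is a Walsh function which is not a function of $p'$ alone, or a pair $(0,\chi)$, where $\chi$ is a Walsh function which is not a function of $q'$ alone.

\begin{lemm}\label{lem: generic}
There is $(a,b)\in\mathcal A$ such that every test pair is an $\LL^1$ limit of pairs $\partial\varphi$ with $\varphi$ bounded.
\end{lemm}
\begin{proof}
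Fix a test pair $\omega$ and $\delta>0$. Let $\mathcal O$ be the set of $(a,b)\in\mathcal A$ for which there is a bounded $\varphi$ with $\norm{\partial\varphi-\omega}_1<\delta$. This set is open, so by the Baire category theorem it suffices to prove that it is dense. By symmetry we may assume that $\omega=(\chi,0)$.

Let $(a,b)\in\mathcal A$. In the second system of coordinates, let $\sigma$ flip one coordinate which occurs in $\chi$ and is not among the $p'_n$. Then $\chi\circ\sigma=-\chi$ and $p'\circ\sigma=p'$. On $\Omega\times\{1,\dots,K\}$, define $\tilde b(x,k)=(bx,k)$ and
\[
\tilde a(x,k)=\begin{cases}(ax,\ k+\chi(x))&\text{if }1\leq k+\chi(x)\leq K,\\(a\sigma x,\ k)&\text{otherwise.}\end{cases}
\]
The map $(a\times\id)\inv\tilde a$ cyclically permutes each set $\{x,\sigma x\}\times\{1,\dots,K\}$. So $\tilde a$ is a bijection which preserves the uniform measure. We have $p\circ\tilde a=p'$ and $q\circ\tilde b=q'$. For the pair $(\tilde a,\tilde b)$, the function $\varphi(x,k)=k$ satisfies $\norm{\partial\varphi-\omega}_1=1/K$.

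Identify $\Omega\times\{1,\dots,K\}$ with $\Omega$ by a measure-preserving bijection which preserves $p,q,\varepsilon$ and the first $j$ coordinates of $\eta$. Then $(\tilde a,\tilde b)$ becomes an element of $\mathcal A$, which belongs to $\mathcal O$ when $j$ and $K$ are large. If $B$ and $B'$ depend only on the preserved coordinates, then
\[
\abs{m(\tilde aB\cap B')-m(aB\cap B')}\leq1/K\quad\text{and}\quad m(\tilde bB\cap B')=m(bB\cap B').
\]
So $(\tilde a,\tilde b)$ tends weakly to $(a,b)$ as $j,K\to+\infty$.
\end{proof}

\subsection{Circulations}

Fix $(a,b)$ as in Lemma \ref{lem: generic}. Let $(\omega_j)$ enumerate the test pairs, each of them infinitely often, and choose bounded functions $\varphi_j$ with $\norm{\partial\varphi_j-\omega_j}_1\leq2^{-j}$. The function $\sum_j\abs{\partial\varphi_j-\omega_j}$ is then integrable. Fix an integrable integer-valued function $\ell\geq2$ which dominates it.

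Consider the multigraph on $\Omega$ which has an edge $(x,g)$ from $x$ to $gx$ for each $x\in\Omega$ and each letter $g\in\{a,b\}$. A \textbf{circulation} is a pair $z=(z_a,z_b)$ of integer-valued functions on $\Omega$ such that
\[
\int_\Omega\ell\,(\abs{z_a}+\abs{z_b})\,dm<+\infty\quad\text{and}\quad z_a+z_b=z_a\circ a\inv+z_b\circ b\inv .
\]
We think of $z_g(x)$ as the flow through the edge $(x,g)$.

\begin{prop}\label{prop: circulations}
Let $z$ be a circulation. The numbers $h_n(z)=2\int_\Omega z_a\,p'_n\,dm$ are integers, only finitely many of them are nonzero, and there are constants $\gamma_a,\gamma_b$ such that
\[
z_a=\gamma_a+\frac12\sum_nh_n(z)\,p'_n,\qquad z_b=\gamma_b+\frac12\sum_nh_n(z)\,q'_n .
\]
\end{prop}
\begin{proof}
The defining equation gives $\int_\Omega z\cdot\partial\varphi_j\,dm=0$ for all $j$. The differences $\partial\varphi_j-\omega_j$ tend to zero almost everywhere and are bounded by $\ell$. By dominated convergence, $\int_\Omega z\cdot\omega\,dm=0$ for every test pair $\omega$. An integrable function is determined by its Walsh coefficients, so $z_a=f(p')$ and $z_b=g(q')$ for some integrable integer-valued functions $f,g$ on $\{\pm1\}^\N$. As $p'\circ a\inv=p$ and $q'\circ b\inv=q$, the defining equation becomes
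\begin{equation}\label{eq: Kirchhoff}
f(p')+g(q')=f(p)+g(q).
\end{equation}

For a finite nonempty set $J\subseteq\N$, write $p_J=\prod_{n\in J}p_n$, and use the same notation for $q$, $p'$ and $q'$. Let $\hat f(J)$ and $\hat g(J)$ be the corresponding Walsh coefficients. Both $p_J$ and $q_J$ have conditional expectation $2^{-\abs J}p'_J$ given $p'$, and $2^{-\abs J}q'_J$ given $q'$. Integrating \eqref{eq: Kirchhoff} against $p_J$ and against $q_J$, we get
\[
\hat f(J)=2^{-\abs J}\big(\hat f(J)+\hat g(J)\big)=\hat g(J).
\]
So $\hat f(J)=\hat g(J)$, and this coefficient vanishes when $\abs J\geq2$.

It follows that flipping the $n$-th coordinate changes $f$ by $\pm2\hat f(\{n\})=\pm h_n(z)$, so $h_n(z)$ is an integer. Finally $h_n(z)\to0$ by the Riemann--Lebesgue lemma.
\end{proof}

\begin{lemm}\label{lem: free}
The pair $(a,b)$ generates a free ergodic action of the free group on two generators.
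\end{lemm}
\begin{proof}
If $B$ is invariant, then $(\one_B,0)$ and $(0,\one_B)$ are circulations. So $\one_B$ is both a function of $p'$ and a function of $q'$, and it is constant by independence.

Suppose that the action is not free. Let $w$ be a shortest nontrivial reduced word which fixes a set of positive measure. By minimality, $w$ traces a simple cycle of the multigraph from almost every point it fixes. We can find a set $B$ of such points, of arbitrarily small positive measure, whose cycles are pairwise disjoint and along which $\ell$ is bounded. The sum of these cycles is a nonzero circulation whose support has arbitrarily small measure. But by Proposition \ref{prop: circulations}, a nonzero circulation has a component which is a nonzero affine function of finitely many independent signs. Such a function is nonzero with probability at least $1/2$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thmi: not maximal}}

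Subdivide each edge $(x,g)$ into a path of length $\ell(x)$. The new vertex set is
\[
X=\Omega\sqcup\{(x,g,i):\ x\in\Omega,\ g\in\{a,b\},\ 1\leq i<\ell(x)\}.
\]
Its natural measure has finite total mass $\kappa=2\int_\Omega\ell\,dm-1$, and we let $\mu$ be its normalization. For $g\in\{a,b\}$, let $\hat g\in\Aut(X,\mu)$ act by
\[
x\mapsto(x,g,1)\mapsto\dots\mapsto(x,g,\ell(x)-1)\mapsto gx
\]
and fix the remaining points. Put $\Phi=\{\hat a,\hat b\}$. By Lemma \ref{lem: free}, this graphing is ergodic, and its graph is a forest once loops are discarded.

Let $U\in[\Phi]_1$. Send a unit of flow along the geodesic from $x$ to $Ux$ for every $x\in X$, and let $z_U$ be the resulting net flow on the edges. By mass transport, the number of these geodesics through an edge has integral $\norm U$, so it is finite almost everywhere. Each vertex is the start of one geodesic and the end of one geodesic, so $z_U$ has no sources or sinks. In particular it is constant along each subdivided edge. It thus defines a circulation $(z_a,z_b)$ with
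\[
\int_\Omega\ell\,(\abs{z_a}+\abs{z_b})\,dm\leq\kappa\norm U .
\]
In a tree, the unit flow from $x$ to $UVx$ is the sum of the unit flows from $x$ to $Vx$ and from $Vx$ to $UVx$. Hence $z_{UV}=z_U+z_V$. By Proposition \ref{prop: circulations}, we obtain a homomorphism
\[
h:[\Phi]_1\to\bigoplus_\N\Z,\qquad h(U)=(h_n(z_U))_{n\in\N}.
\]
Since $\ell\geq2$, we have $\abs{h_n(z_U)}\leq\kappa\norm U$. So $h$ vanishes on the open ball of radius $1/\kappa$, and it is continuous for the discrete topology.

Let us show that $h$ is onto. Fix $n\in\N$. Call an edge $(x,a)$ \emph{selected} if $p'_n(x)=1$, and an edge $(x,b)$ \emph{selected} if $q'_n(x)=1$. At a vertex $y\in\Omega$, the incoming $a$-edge is then selected exactly when $p_n(y)=1$, and the incoming $b$-edge exactly when $q_n(y)=1$. Define the \emph{successor} of an edge entering $y$ to be the edge leaving $y$ with the same letter if $\varepsilon_n(y)=1$, and with the other letter otherwise. By the definition of $p'$ and $q'$, the successor map permutes the selected edges.

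Let $U_n$ send the vertex $(x,g,1)$ of each selected edge $(x,g)$ to the corresponding vertex of its successor, and fix all other points. The vertex $(x,g,1)$ moves by a distance $\ell(x)$, so $U_n\in[\Phi]_1$. The flow $z_{U_n}$ is the indicator function of the selected edges, so its first component is $(1+p'_n)/2$. Thus $h(U_n)$ is the $n$-th basis vector, and $h$ is onto.

Finally, let $\rho$ be any continuous right-invariant metric on $[\Phi]_1$. Then
\[
\rho'(U,V)=\rho(U,V)+\sum_nn\big(1+\rho(U_n,\id)\big)\abs{h_n(z_U)-h_n(z_V)}
\]
is another continuous right-invariant metric. It satisfies $\rho'(U_n,\id)\geq n(1+\rho(U_n,\id))$ for all $n$, so $\rho$ is not maximal.\qed

\section{Further remarks and questions}

\subsection{Towards a converse}

Since $[T]_1=[T\inv]_1$, Theorem \ref{thmi: main} shows that every quasi-isometry invariant of $[T]_1$ is an invariant of even Kakutani equivalence up to time reversal. By Corollary \ref{cori: LB}, the large scale geometry therefore detects neither eigenvalues nor weak mixing. Entropy is preserved by even Kakutani equivalence, so it remains a candidate.

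\begin{ques}
Suppose that $[T]_1$ and $[S]_1$ are quasi-isometric. Do $T$ and $S$ have the same entropy? Is $T$ evenly Kakutani equivalent to $S$ or to $S\inv$?
\end{ques}

We do not know any pair of ergodic transformations whose $\LL^1$ full groups fail to be quasi-isometric. Our proof does not extend to Kakutani equivalences which are not even. Indeed, the error in \eqref{eq: lower} is bounded only on balls of radius comparable to $N$, so we need both deleted sets to become arbitrarily sparse.

\subsection{Maximality}

The action of the free group used for Theorem \ref{thmi: not maximal} is neither free nor amenable. Moreover, the homomorphism $h$ vanishes on the derived $\LL^1$ full group. This leaves the following cases of Le Ma\^itre's conjecture untouched.

\begin{ques}
Is the $\LL^1$ metric maximal on $[\Phi]_1$ when $\Phi$ is amenable, or when $\Phi$ comes from a free action of a finitely generated group? Is it always maximal on $[\Phi]_1'$?
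\end{ques}

\end{document}
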